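\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\vars}{\mathbb{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\notprefix}{\neg\mathit{prefixof}}
\newcommand{\notsuffix}{\neg\mathit{suffixof}}
\newcommand{\notcontains}{\neg\mathit{contains}}
\newcommand{\strat}{\mathit{str.at}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\Letter}{\mathit{Letter}}
\newcommand{\Miss}{\mathit{Miss}}
\newcommand{\Cut}{\mathit{Cut}}
\newcommand{\InB}{\mathit{In}}
\newcommand{\defiff}{\;\stackrel{\text{def}}{\Leftrightarrow}\;}

\title{A Short Reduction of Position Constraints\\
to Quantifier-Free Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

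\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Havlena, He\v{c}ko, Hol\'ik, and
Leng\'al that \emph{position constraints} over regular languages have a
polynomial encoding in linear integer arithmetic. The theorem covers string
disequalities, $\notprefix$, $\notsuffix$, $\strat$, $\neg\strat$, and, for
flat languages, $\notcontains$. Our proof needs neither tag automata nor Parikh
images. It describes a run by a list of checkpoints, and asks only that
consecutive checkpoints be joined by a path of the right length. An elementary
periodicity argument shows that $\notcontains$ has to be tested at only
polynomially many offsets, so the whole encoding is quantifier-free. Besides
recovering \textsc{NP}-completeness of the other position constraints, this
lowers the bound for flat $\notcontains$ from \textsc{NExpTime} to \textsc{NP}.
\end{abstract}

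%==============================================================================
\section{Introduction}
%==============================================================================

Analyses of string-manipulating programs produce many negative conditions,
since every failed comparison or failed search gives rise to one. An
automata-based string solver can postpone these conditions until it has
replaced the word equations by regular constraints. What remains is to choose a
word for each variable from a regular language so that the postponed conditions
and the length constraints hold together.

\paragraph{Position constraints.}
Chen, Havlena, He\v{c}ko, Hol\'ik, and Leng\'al~\cite{CHHHL} solved this problem
for a class they named \emph{position constraints}. Its \emph{existential}
members are disequalities, $\notprefix$, $\notsuffix$, $\strat$, and
$\neg\strat$. The remaining member is $\notcontains$, whose variables are
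required to have \emph{flat} languages. Their main theorem
\cite[Sec.~6.5]{CHHHL} translates any conjunction of such constraints into
a formula of linear integer arithmetic (LIA) of polynomial size. The formula is
quantifier-free for existential constraints, which makes them
\textsc{NP}-complete. With $\notcontains$, it has the prefix
$\exists\forall\exists$, and the stated upper bound is \textsc{NExpTime}.

For $K$ constraints, their proof concatenates the automata of all variables,
connects $2K+1$ copies of the result by tagged transitions, and takes the Parikh
image. Further tags and formulae deal with the order of the mismatches and with
letters shared by several mismatches. For $\notcontains$, a second Parikh image
is compared with the first under a universal quantifier over offsets.

\paragraph{The gist of our proof.}
An existential constraint inspects at most two letters. Between two consecutive
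inspected positions, all that matters about a run is its end states and its
length. We therefore guess, for each variable, a \emph{sorted} list of positions
together with the states visited there, and let each constraint look up its
letters in these lists. The order of the mismatches and their sharing then need
no treatment at all. We only have to express that an automaton has a path of a
given length between two given states.

\paragraph{Removing the universal quantifier.}
A word of a flat language consists of a few pieces with short periods. If one
such word occurs in another, then its \emph{leftmost} occurrence places a
boundary of one of its pieces near such a boundary in the other word; otherwise
it could be moved left by a period. Hence $\notcontains$ is a polynomial
conjunction of existential conditions.

\paragraph{Summary of contributions.}
\begin{enumerate}
\item We prove the main theorem of~\cite{CHHHL} from first principles, with a
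  quantifier-free formula in all cases (Theorem~\ref{thm:main}).
\item We conclude that the whole fragment, including flat $\notcontains$ and
  length constraints, is \textsc{NP}-complete (Theorem~\ref{thm:np}).
\item As a by-product, we reprove the separate result of~\cite{CHHHL} that a
  single disequality, $\notprefix$, or $\notsuffix$ is decidable in polynomial
  time (Theorem~\ref{thm:single}).
\end{enumerate}
For the last item we obtain membership in \textsc{NL}, but do not rederive the
explicit running time given in~\cite{CHHHL}. We make no claim about the
performance of our encoding in solvers.

%==============================================================================
\section{Preliminaries}
%==============================================================================

Let $\Gamma$ be a finite non-empty alphabet, either fixed or listed in the
input. Positions in a word $w$ start at $0$, and $w[i..j]$ is the factor
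$w[i]\cdots w[j]$. A word $u$ \emph{occurs in $v$ at offset}
$\kappa\in\mathbb{Z}$ if $0\le\kappa\le|v|-|u|$ and $u[p]=v[\kappa+p]$ for all
$0\le p<|u|$. A number $d\ge1$ is a \emph{period} of $w$ if $w[i]=w[i-d]$ for
all $d\le i<|w|$. A word is \emph{$n$-periodic} if it has a period $d\le n$.
Its factors are then $n$-periodic too.

In a nondeterministic finite automaton (NFA) $A=(Q,\Delta,I,F)$, a \emph{path}
of length $\ell\ge0$ is a sequence of states $\rho[0]\ldots\rho[\ell]$ joined by
transitions; states may repeat. It is \emph{closed} if $\rho[0]=\rho[\ell]$, and
it is an \emph{accepting run} if $\rho[0]\in I$ and $\rho[\ell]\in F$. We write
$q\sim r$ if the states $q$ and $r$ are reachable from each other.

Following~\cite{CHHHL}, a language is \emph{flat} if it is accepted by some NFA
whose runs are determined by the number of times they use each transition. If
that NFA has $t$ transitions, the language has at most $(\ell+1)^t$ words of
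length $\ell$. This polynomial growth is all we use. In particular, a flat
language may be given to us by an arbitrary NFA.

Let $\vars$ be a finite set of string variables. A \emph{term} is a non-empty
concatenation of variables, possibly with repetitions. Constants are variables
with singleton languages. For a term $u=x_1\cdots x_m$, we write $|u|$ for
$|x_1|+\dots+|x_m|$. When an assignment is understood, a term also denotes its
value. We consider formulae $\R\land\I\land\Pos$ where
\begin{itemize}
\item $\R$ is $\bigwedge_{x\in\vars}x\in L(A_x)$, with one NFA
  $A_x=(Q_x,\Delta_x,I_x,F_x)$ for each variable,
\item $\I$ is a quantifier-free LIA formula over integer variables and the
  lengths $|x|$, and
\item $\Pos$ is a conjunction of \emph{position constraints}
  \begin{gather*}
  u\ne v,\qquad \notprefix(u,v),\qquad \notsuffix(u,v),\qquad
  \notcontains(u,v),\\
  x=\strat(v,i),\qquad x\ne\strat(v,i),
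  \end{gather*}
  where $u,v$ are terms, $x\in\vars$, and $i$ is a linear integer term.
\end{itemize}
The three negated predicates say that $u$ is not a prefix, a suffix, or a factor
of $v$, respectively. The value of $\strat(v,i)$ is $v[i]$ if $0\le i<|v|$, and
the empty word otherwise.

We assume that in each $A_x$, every state $q$ lies on an accepting run and has a
letter $\lambda(q)$ that is read by all transitions leaving $q$. To achieve this
for $(Q,\Delta,I,F)$, take the states $Q\times\Gamma$ with $\lambda(q,a)=a$, the
initial states $I\times\Gamma$, the final states $F\times\Gamma$, and a
transition $(q,a)\xrightarrow{a}(r,b)$ for each $q\xrightarrow{a}r$ and
$b\in\Gamma$. Then delete the useless states. The language does not change, and
an accepting run $\rho$ of length $\ell$ now spells the word
$\lambda(\rho[0])\cdots\lambda(\rho[\ell-1])$. From now on, $n\ge1$ bounds the
number of states of each $A_x$, and states are identified with integers.

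%==============================================================================
\section{Overview}
%==============================================================================

The reduction passes through \emph{probe formulae}, which combine arithmetic
with atoms saying that the run of a variable visits a given state at a given
position. Sec.~\ref{sec:probes} translates probe formulae to LIA.
Secs.~\ref{sec:diseq} and~\ref{sec:other} write each position constraint as a
probe formula, independently of the other constraints. Flatness is used only in
Sec.~\ref{sec:notcontains}, which is not needed for existential constraints.

%==============================================================================
\section{Probe Formulae}\label{sec:probes}
%==============================================================================

A \emph{probe} is an atom $\rho_x[p]=q$, where $x\in\vars$, $q\in Q_x$, and $p$
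is a linear term over integer variables and lengths. A \emph{probe formula} is
built from probes and quantifier-free LIA formulae using only $\land$ and
$\lor$. It is interpreted by choosing values for the integer variables and an
accepting run $\rho_x$ of $A_x$ for each $x\in\vars$. The variable $x$ then
stands for the word spelled by $\rho_x$, so $\R$ holds automatically. The probe
$\rho_x[p]=q$ is true if $0\le p\le|x|$ and $\rho_x$ is in state $q$ at
position~$p$.

\subsection{Lengths of Paths}

We start with the known description of path lengths by arithmetic
progressions~\cite{Chrobak,To,Sawa}, and include its proof. Let $T_x$ be the set
of tuples $(q,r,b,d)$ with $0\le b<2n^2$ and $0\le d\le n$ such that some state
of $A_x$ lies both on a path of length $b$ from $q$ to $r$ and on a closed path
of length $d$. This set is computable in polynomial time from the Boolean powers
of the adjacency matrix of $A_x$.

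\begin{lemma}\label{lem:paths}
$A_x$ has a path of length $\ell$ from $q$ to $r$ iff $\ell=b+d\mu$ for some
$(q,r,b,d)\in T_x$ and $\mu\in\nat$.
\end{lemma}

\begin{proof}
Given a tuple in $T_x$, insert $\mu$ copies of the closed path into the path of
length $b$.

Conversely, take a path of length $\ell$. If $\ell<n$, use $b=\ell$ and $d=0$.
Otherwise some state $t$ repeats among the first $n+1$ states, so it lies on a
closed path of length $d$ with $1\le d\le n$. Split the path into two parts at
$t$. As long as a part has length at least $nd$, two of its positions carry the
same state and are congruent modulo $d$, and we delete the segment between them.
We end with a path from $q$ through $t$ to $r$ of length $b<2nd$, and we have
deleted a multiple of $d$ transitions.
\end{proof}

\subsection{Formula Construction}

By Lemma~\ref{lem:paths}, the existence of a path of length $\ell$ from $s$ to
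$s'$ is described by
\[
\Path_x(s,s',\ell)\defiff
\mu\ge0\land\bigvee_{(q,r,b,d)\in T_x}\bigl(s=q\land s'=r\land\ell=b+d\mu\bigr),
\]
where $\mu$ is a fresh integer variable in each copy of the formula.

Let $\theta$ be a probe formula with $k-1$ probes. For each $x\in\vars$, regard
$|x|$ as an integer variable and introduce \emph{checkpoints}
$(c^x_0,s^x_0),\dots,(c^x_k,s^x_k)$. Each is a pair of fresh integer variables
holding a position and a state. Put
\[
\Run_x\defiff c^x_0=0\land s^x_0\in I_x\land c^x_k=|x|\land s^x_k\in F_x\land
\bigwedge_{j=1}^{k}\Path_x\bigl(s^x_{j-1},s^x_j,\,c^x_j-c^x_{j-1}\bigr),
\]
where the memberships abbreviate finite disjunctions. Let $\widehat\theta$ be
the conjunction of all $\Run_x$ and the formula obtained from $\theta$ by
replacing each probe $\rho_x[p]=q$ with its \emph{lookup}
\[
\bigvee_{j=0}^{k}\bigl(c^x_j=p\land s^x_j=q\bigr).
\]
Then $\widehat\theta$ is a quantifier-free LIA formula computable in polynomial
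time.

\begin{lemma}\label{lem:probes}
A valuation of the lengths and of the integer variables of $\theta$ extends to a
model of $\theta$ iff it extends to a model of $\widehat\theta$.
\end{lemma}

\begin{proof}
Take a model of $\theta$. For each $x$, sort $0$, $|x|$, and the positions of
the true probes of $\rho_x$ into a list $c^x_0\le\dots\le c^x_k$, repeating
entries if there are too few. Set $s^x_j=\rho_x[c^x_j]$. By
Lemma~\ref{lem:paths}, $\Run_x$ holds for suitable values of the variables
$\mu$. Every true probe has a true lookup, and probes are never negated, so
$\widehat\theta$ holds.

Now take a model of $\widehat\theta$. For each $x$ and $j$,
Lemma~\ref{lem:paths} gives a path of length $c^x_j-c^x_{j-1}$ from $s^x_{j-1}$
to $s^x_j$. These paths concatenate to an accepting run $\rho_x$ of length $|x|$
with $\rho_x[c^x_j]=s^x_j$ for all $j$. Every probe with a true lookup is true
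in these runs, so $\theta$ holds.
\end{proof}

%==============================================================================
\section{Solving Disequalities}\label{sec:diseq}
%==============================================================================

A probe formula \emph{expresses} a condition if, for all accepting runs and all
values of the integer variables of the condition, the condition holds iff the
formula holds for some values of its remaining variables. We take these
remaining variables fresh in every copy of a formula. A conjunction of
conditions is then expressed by the conjunction of their formulae.

For a term $u=x_1\cdots x_m$ and a letter $a$, define
\[
\Letter_{u,a}(p)\defiff\bigvee_{i=1}^{m}\Bigl(p<|x_1\cdots x_i|\ \land
\bigvee_{q\in Q_{x_i},\ \lambda(q)=a}
\rho_{x_i}\bigl[\,p-|x_1\cdots x_{i-1}|\,\bigr]=q\Bigr).
\]
The $i$-th disjunct says that position $p$ of $u$ falls into $x_i$ and carries
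the letter $a$. So the formula holds iff $0\le p<|u|$ and $u[p]=a$. With a fresh
variable $p$, the formula
\[
\Miss_{u,v}(\kappa)\defiff\kappa<0\ \lor\ \kappa>|v|-|u|\ \lor
\bigvee_{a\ne b}\bigl(\Letter_{u,a}(p)\land\Letter_{v,b}(\kappa+p)\bigr)
\]
therefore expresses that $u$ does not occur in $v$ at offset $\kappa$. A
disequality $u\ne v$ is expressed by
\[
|u|\ne|v|\ \lor\ \Miss_{u,v}(0).
\]
Together with Lemma~\ref{lem:probes}, this settles arbitrary systems of
disequalities. Repeated variables need no attention, since all occurrences of
$x$ probe the same run.

%==============================================================================
\section{Other Position Constraints}\label{sec:other}
%==============================================================================

\subsection{Prefixes and Suffixes}\label{sec:prefix}

A prefix is an occurrence at offset $0$, and a suffix is an occurrence at offset
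$|v|-|u|$. Hence $\Miss_{u,v}(0)$ expresses $\notprefix(u,v)$, and
$\Miss_{u,v}(|v|-|u|)$ expresses $\notsuffix(u,v)$.

\subsection{Symbols at Given Positions}

Let $\InB$ abbreviate $0\le i<|v|$. The constraints $x=\strat(v,i)$ and
$x\ne\strat(v,i)$ are expressed, respectively, by
\begin{gather*}
\bigl(\neg\InB\land|x|=0\bigr)\ \lor\ \Bigl(|x|=1\land\bigvee_{a\in\Gamma}
\bigl(\Letter_{x,a}(0)\land\Letter_{v,a}(i)\bigr)\Bigr),\\
\bigl(\neg\InB\land|x|\ne0\bigr)\ \lor\
\Bigl(\InB\land\bigl(|x|\ne1\lor\Miss_{x,v}(i)\bigr)\Bigr).
\end{gather*}
Only arithmetic is negated here, so both are probe formulae.

\subsection{Not Contains over Flat Languages}\label{sec:notcontains}

The constraint $\notcontains(u,v)$ rules out an occurrence at every offset. We
show that for flat languages, it suffices to rule out a short list of offsets.

\subsubsection{Candidate Offsets}

The first lemma is a classical property of languages of polynomial growth
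\cite{GS}, with the usual proof (cf.~\cite[Sec.~2]{KRS}).

\begin{lemma}\label{lem:flat}
Let $L(A_x)$ be flat, and let $q_0\ldots q_h$ be a path of $A_x$ with
$q_0\sim q_h$. Then the word $\lambda(q_0)\cdots\lambda(q_h)$ is $n$-periodic.
\end{lemma}

\begin{proof}
The case $h=0$ is trivial. Otherwise extend the path to a closed path of length
greater than $h$, going around twice if necessary. It spells a word $w$ that
begins with $\lambda(q_0)\cdots\lambda(q_h)$. Let $z$ be spelled by a shortest
closed path of positive length at $q_0$, so $|z|\le n$. The words $w^{|z|}$ and
$z^{|w|}$ have the same length, and both are spelled by closed paths at $q_0$.
As $q_0$ lies on an accepting run, there are words $\alpha,\beta$ with
$\alpha\{w^{|z|},z^{|w|}\}^j\beta\subseteq L(A_x)$ for all $j$. If
$w^{|z|}\ne z^{|w|}$, this gives $2^j$ words of one length in $O(j)$,
contradicting polynomial growth. So $w$ is a prefix of $z^{|w|}$ and has period
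$|z|$.
\end{proof}

A \emph{cut set} of a word $w$ is the set of starting offsets of the pieces in a
factorization of $w$ into one or more $n$-periodic, possibly empty, pieces. It
contains $0$. If the interval $[i,j]$ avoids a cut set, then the factor
$w[i..j]$ lies inside one piece and is $n$-periodic.

\begin{lemma}\label{lem:offsets}
Let $E_u$ and $E_v$ be cut sets of words $u$ and $v$. If $u$ is a factor of $v$,
then it occurs at an offset $f-e+\delta$ with $e\in E_u$, $f\in E_v$, and
$|\delta|\le2n$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the least offset at which $u$ occurs, and suppose that it is not
of this form. Then no interval $[i-2n,i]$ meets both $\kappa+E_u$ and $E_v$.
Both cut sets contain $0$, so $\kappa>2n$. In particular, $u$ is not empty.

For $\kappa\le i<\kappa+|u|$, the window $W_i=v[i-2n..i]$ is $n$-periodic. This
is clear if $[i-2n,i]$ avoids $E_v$. Otherwise the interval avoids $\kappa+E_u$.
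It then does not contain $\kappa$, so it lies inside the occurrence of $u$, and
hence inside one piece of $u$.

Let $d\le n$ be a period of $W_\kappa$. We show by induction on $i$ that
\[
v[i]=v[i-d]\qquad\text{for all }\ \kappa-n\le i<\kappa+|u|.
\]
For $i\le\kappa$, both positions lie in $W_\kappa$. For $i>\kappa$, let $g\le n$
be a period of $W_i$. Then
\[
v[i]=v[i-g]=v[i-g-d]=v[i-d],
\]
where the outer equalities hold inside $W_i$ and the middle one is the induction
hypothesis. Thus $u$ also occurs at offset $\kappa-d\ge0$, contradicting the
choice of $\kappa$.
\end{proof}

\subsubsection{Formula Construction}

For each variable $x$ of $u$ and $v$, take fresh integer variables
$e^x_0,\dots,e^x_n$. The following formula says that they divide the positions
of $x$ into $n$ blocks, on each of which the run stays in one class of $\sim$:
\begin{multline*}
\Cut_x\defiff e^x_0=0\ \land\ e^x_n=|x|\ \land\
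\bigwedge_{j=1}^{n}e^x_{j-1}\le e^x_j\ \land{}\\
\bigwedge_{j=1}^{n}\Bigl(e^x_{j-1}=e^x_j\ \lor\bigvee_{q\sim r}
\bigl(\rho_x[e^x_{j-1}]=q\land\rho_x[e^x_j-1]=r\bigr)\Bigr).
\end{multline*}
For $u=x_1\cdots x_m$, let $E_u$ consist of the linear terms
$|x_1\cdots x_{i-1}|+e^{x_i}_j$ with $1\le i\le m$ and $0\le j<n$. Define $E_v$
in the same way, and put
\begin{equation}\label{eq:nc}
\bigwedge_{x\text{ in }uv}\Cut_x\ \land
\bigwedge_{e\in E_u,\ f\in E_v}\ \bigwedge_{\delta=-2n}^{2n}
\Miss_{u,v}(f-e+\delta).
\end{equation}

\begin{lemma}\label{lem:nc}
If all variables of $u$ and $v$ have flat languages, then \eqref{eq:nc}
expresses $\notcontains(u,v)$.
\end{lemma}

\begin{proof}
Suppose that $u$ is not a factor of $v$. A run never returns to a class of
$\sim$ that it has left, and there are at most $n$ classes, so each $\Cut_x$ can
be satisfied. Each copy of $\Miss_{u,v}$ can then be satisfied too, whatever its
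offset is.

Conversely, suppose that \eqref{eq:nc} holds. By Lemma~\ref{lem:flat}, all blocks
spell $n$-periodic words, so $E_u$ and $E_v$ evaluate to cut sets of $u$ and $v$.
The word $u$ occurs at none of the offsets listed in Lemma~\ref{lem:offsets}, so
it is not a factor of $v$.
\end{proof}

\subsection{Combining the Constraints}

\begin{theorem}\label{thm:main}
Suppose that every variable occurring in a $\notcontains$ constraint of $\Pos$
has a flat language. From $\R$ and $\Pos$, one can compute in polynomial time a
quantifier-free LIA formula $\varphi$ such that a valuation of the lengths and of
the integer variables of $\Pos$ extends to a model of $\R\land\Pos$ iff it
extends to a model of $\varphi$. In particular, $\R\land\I\land\Pos$ and
$\I\land\varphi$ are equisatisfiable for every $\I$ (with the auxiliary
variables of $\varphi$ taken fresh).
\end{theorem}

\begin{proof}
Let $\theta$ be the conjunction of the probe formulae that express the
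constraints of $\Pos$. If all terms have at most $m$ variable occurrences, then
\eqref{eq:nc} has at most $(mn)^2(4n+1)$ copies of $\Miss$. Each of $\Letter$,
$\Miss$, and $\Cut$ has polynomial size, so $\theta$ is computable in polynomial
time. The assignments that satisfy $\R$ are exactly those spelled by accepting
runs. By Lemma~\ref{lem:probes}, we can take $\varphi=\widehat\theta$.
\end{proof}

%==============================================================================
\section{Decidability and Complexity}
%==============================================================================

The reduction above relies on no external result. We now use the standard fact
that satisfiability of quantifier-free LIA is in \textsc{NP}~\cite{Papa}.

\begin{theorem}\label{thm:np}
Under the flatness assumption of Theorem~\ref{thm:main}, satisfiability of
$\R\land\I\land\Pos$ is in \textsc{NP}. For $|\Gamma|\ge2$, it is
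\textsc{NP}-complete, even if $\I$ is empty and $\Pos$ contains only
disequalities.
\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm:main}. For hardness, we recall the
reduction from 3-SAT in~\cite{CHHHL}. Each propositional variable becomes a
string variable with the language $\{0,1\}$. A clause forbids one triple of
values, which is a disequality: for instance, $\neg x\lor y\lor\neg z$ becomes
$xyz\ne101$.
\end{proof}

\begin{theorem}\label{thm:single}
If $\Pos$ is a single constraint $u\ne v$, $\notprefix(u,v)$, or
$\notsuffix(u,v)$, then satisfiability of $\R\land\Pos$ is in \textsc{NL}, and
hence in \textsc{PTime}.
\end{theorem}

\begin{proof}
Let $u=x_1\cdots x_m$ and $v=y_1\cdots y_{m'}$. Put $\kappa=|v|-|u|$ for
$\notsuffix$ and $\kappa=0$ otherwise. By Secs.~\ref{sec:diseq}
and~\ref{sec:prefix}, $\Pos$ is a disjunction of cases of two kinds:
\begin{enumerate}
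\item[(a)] $|u|=|v|+1+\sigma$ for some $\sigma\in\nat$ (for a disequality, also
  with $u$ and $v$ swapped);
\item[(b)] for given $i$ and $j$, some positions $p$ of $x_i$ and $p'$ of $y_j$
  carry different letters and satisfy
  $\kappa+|x_1\cdots x_{i-1}|+p=|y_1\cdots y_{j-1}|+p'$.
\end{enumerate}

We show that a satisfiable case has a model of polynomial length. Take accepting
runs for any model, and in case~(b) remove the two transitions that read the two
letters. At most $|\vars|+2$ paths remain, and the equation of the case is linear
in their lengths. Any paths with the same end states whose lengths satisfy this
equation give a model again. Write the length of the $h$-th path as
$b_h+d_h\mu_h$ by Lemma~\ref{lem:paths}. By the same lemma, every other value of
$\mu_h\in\nat$ is also realized by a path with these end states. Counting
$\sigma$ as one more $\mu_h$, we obtain an equation
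\[
\sum_{h=1}^{k}\beta_h\mu_h=\gamma
\]
with $k\le|\vars|+2$, where all $|\beta_h|$ and $|\gamma|$ are at most a number
$B$ polynomial in the input size.

Choose a solution in $\nat$ with the least sum. Then $\mu_h=0$ whenever
$\beta_h=0$. Moreover, there are no $h,h'$ with $\beta_h>0>\beta_{h'}$ and
$\mu_h,\mu_{h'}\ge B$, as we could subtract $|\beta_{h'}|$ from $\mu_h$ and
$\beta_h$ from $\mu_{h'}$. So the summands of one sign total at most $kB^2$ in
absolute value, and those of the other sign at most $kB^2+B$. Hence all
$\mu_h\le kB^2+B$, which gives a model of polynomial length.

A logarithmic-space machine now guesses the case and then the runs of such a
model, one transition at a time, choosing $p$ and $p'$ on the way. Apart from
counters, it stores only the current state, the two letters, and the running
difference between the two sides of the equation.
\end{proof}

%==============================================================================
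\section{Related Work}
%==============================================================================

The closest work is that of Chen et al.~\cite{CHHHL}. From it we take the
problem, the flatness restriction, the view of position constraints as
mismatches at positions computed from lengths, and the hardness reduction.
They also combine their encoding with a procedure for chain-free word equations,
and Theorem~\ref{thm:main} can replace the encoding there. Earlier, Lin and
Barcel\'o~\cite{LB} handled disequalities and constraints on individual letters
in the straight-line fragment, using counter machines of exponential size. Our
probes are close to their character constraints. Positions are also tracked by
counters in the cost-enriched automata of~\cite{CEFA}.

Splitting a run at guessed states is a common technique in string solving, see,
e.g.,~\cite{Norn}. Lemma~\ref{lem:paths} goes back to Chrobak~\cite{Chrobak},
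whose proof was corrected by To~\cite{To}; our formulation is in the style of
Sawa~\cite{Sawa}. Berzish et al.~\cite{Berzish} use such progressions for the
lengths of whole string variables. We apply them to the segments between
inspected positions.

Abdulla et al.~\cite{NotSubstring} first reduced $\notcontains$ over flat
languages to arithmetic, and~\cite{CHHHL} gave an exact treatment of repeated
variables.\footnote{The \textsc{NExpTime} bound in~\cite{CHHHL} is obtained by
applying a theorem of Haase~\cite{Haase} to an $\exists\forall\exists$ formula.
That theorem gives \textsc{NExpTime} for the prefix $\exists\forall$, and the
second level of the weak exponential hierarchy for $\exists\forall\exists$.
Theorem~\ref{thm:np} confirms the stated bound without this step.}
Havlena et al.~\cite{HHHL} later decided a single $\notcontains$ over arbitrary
regular languages by a reduction to the flat case, for which they quote the
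\textsc{NExpTime} bound. The idea behind Lemma~\ref{lem:offsets} is familiar from
pattern matching in periodic strings. Gawrychowski and Straszak~\cite{GSt}, for
example, separate the few alignments in which a break of periodicity in the
pattern is close to one in the text from all the others. To our knowledge, its
use to remove the quantifier from $\notcontains$, and the resulting \textsc{NP}
bound, are new.

\end{document}
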